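\documentclass{article}

\usepackage{microtype}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{cite}
\usepackage{fullpage}

\title{The Stretch Factor of Even Yao-Yao Graphs Tends to $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmup}{Theorem \ref{thm:main} (restated)}
\newtheorem*{thmlow}{Theorem \ref{thm:lower} (restated)}

\newcommand{\ov}{\overrightarrow}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\YY}[1]{\mathsf{YY}_{#1}}
\newcommand{\Yao}{\mathsf{Y}}
\newcommand{\Lw}{\mathcal{L}}
\newcommand{\Rw}{\mathcal{R}}

\begin{document}
\maketitle

\begin{abstract}
The Yao-Yao graph $\YY{2k}$ is known to be a spanner with stretch factor $6.03+O(k^{-1})$ for $k\geq 42$ [Li and Zhan, ESA'16], and with stretch factor $2+O(k^{-1})$ when $k\geq 15$ is a multiple of $3$.
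We prove that $\YY{2k}$ is a spanner for every $k\geq 6$, with stretch factor $\sqrt2+O(k^{-1})$.
We also prove that its worst-case stretch factor is at least $\sqrt2$ for every $k\geq2$, so the constant is optimal.
Together with known negative results, this decides the spanning property of all Yao-Yao graphs except $\YY{8}$ and $\YY{10}$.
\end{abstract}

\section{Introduction}

Let $\pset\subset\R^2$ be a finite set. A graph on $\pset$ is a \emph{$t$-spanner} if every two points $u,v$ are joined by a path of Euclidean length at most $t|uv|$. The least such $t$ is the \emph{stretch factor}. A construction is called a spanner if its stretch factor is bounded independently of $\pset$.

Divide the directions of the plane into $n$ half-open cones $C_j$, $0\leq j<n$, where $C_j$ consists of the nonzero vectors with polar angle in $[2j\pi/n,2(j+1)\pi/n)$. The \emph{Yao graph} $\Yao_n$ \cite{yao} and the \emph{Yao-Yao graph} $\YY{n}$ \cite{lwwf} are built in two steps.
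\begin{itemize}
\item[-] (Yao step) For each $u\in\pset$ and each $j$, put into $\Yao_n$ the shortest edge $\ov{uv}$ with $v\in\pset\cap(u+C_j)$, if there is one. We call these \emph{Yao edges}.
\item[-] (Reverse Yao step) For each $v\in\pset$ and each $j$, put into $\YY{n}$ the shortest Yao edge $\ov{uv}$ with $u\in v+C_j$, if there is one.
\end{itemize}
Paths may use edges in either direction. The stretch factor of $\Yao_n$ is $1+O(n^{-1})$, but its degrees are unbounded. The second step, due to Li, Wan, Wang and Frieder \cite{lwwf}, reduces all degrees to at most $2n$. It has long been asked what this does to the stretch factor.

The graphs $\YY{n}$ with $n\leq6$ are not spanners \cite{dmp,molla,barba}. Bauer and Damian \cite{bd} gave the first positive result: $\YY{6k}$ is an $11.67$-spanner for $k\geq6$. As observed in \cite{lz}, their proof gives $2+O(k^{-1})$ for large $k$. Damian \cite{damian} lowered $11.67$ to $7.82$ and showed that $\YY{30}$ is a $16.76$-spanner. Li and Zhan \cite{lz} proved that $\YY{2k}$ has stretch factor $6.03+O(k^{-1})$ for all $k\geq42$. Finally, Jin, Li and Zhan \cite{jlz} proved that $\YY{n}$ is never a spanner for odd $n$. To our knowledge, this left $29$ even values of $n$ undecided, and it was not known whether the stretch factor of $\YY{2k}$ tends to $1$.

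We settle $27$ of these values and determine the limit.

\begin{thm}\label{thm:main}
For every integer $k\geq6$, $\YY{2k}$ is a $t_k$-spanner, where $\theta=\pi/k$ and
\[
t_k=\frac{1+\theta}{1-\theta}\cdot
\frac{\cos\frac\theta2+\frac85\sin\frac\theta2}{\bigl(\cos\theta-\frac85\sin\theta\bigr)\cos\bigl(\frac\pi4+\theta\bigr)}
=\sqrt2+O(k^{-1}).
\]
\end{thm}

\begin{thm}\label{thm:lower}
For every integer $k\geq2$ and every $\varepsilon>0$, there is a point set on which $\YY{2k}$ has stretch factor greater than $\sqrt2-\varepsilon$.
\end{thm}

Thus, among the graphs $\YY{n}$ with $n\notin\{8,10\}$, the spanners are exactly those with $n$ even and $n\geq12$. We do not resolve $\YY{8}$ and $\YY{10}$. The bound $t_k$ decreases with $k$ and is below $2$ for $k\geq51$. Some of its values, rounded up, are as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
$2k$ & 12 & 14 & 16 & 30 & 36 & 48 & 84\\\hline
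$t_k$ & 259 & 52 & 25 & 5.06 & 3.99 & 3.02 & 2.15
\end{tabular}
\end{center}

\subparagraph{Our Technique}
The proofs have three parts.
\begin{enumerate}
\item (Section~\ref{s:clear}) We call a pair of points \emph{clear} if a thin curved trapezoid on one side of it is empty. We show that clear pairs have stretch $1+O(k^{-1})$. The shape comes from Li and Zhan \cite{lz}. The idea of paying for a discarded edge by a path that runs under an empty region, with cost linear in its coordinates, comes from \cite{bd,lz}. Here the trapezoid is attached to the pair itself and is only as thick as one cone. As a result, clear pairs reduce to shorter clear pairs, and no intermediate spanner is needed.
\item (Section~\ref{s:main}) We join an arbitrary pair by a path of clear pairs, losing a factor $\sqrt2+O(k^{-1})$. The induction tracks an inscribed angle, in the spirit of Keil and Gutwin's analysis of Delaunay triangulations \cite{kg}.
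\item (Section~\ref{s:lower}) For the lower bound, we place tiny clusters along two parallel lines so that the reverse Yao step discards every edge that climbs from one line to the other. Auxiliary points that destroy long edges were used in \cite{jlz}, where it is essential that the number of cones is odd. In the even case we align the clusters by Kronecker's approximation theorem.
\end{enumerate}

\subparagraph{Related Works}
For $n>6$, $\YY{n}$ is a weak spanner and a power spanner \cite{svz}; neither property implies a bounded stretch factor. For comparison with Theorem~\ref{thm:main}, a recent preprint \cite{mcd} places the worst-case stretch factor of Delaunay triangulations between $1.5932$ (an earlier bound of Xia and Zhang) and $1.5949$.

Section~\ref{s:pre} fixes notation and proves the geometric tools. Sections~\ref{s:clear} and~\ref{s:main} prove Theorem~\ref{thm:main}, and Section~\ref{s:lower} proves Theorem~\ref{thm:lower}. Section~\ref{s:con} lists what remains open.

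\section{Preliminaries}\label{s:pre}

We use $2k$ cones of angle $\theta=\pi/k$, so the negative of a cone is again a cone. Except in Section~\ref{s:lower} we assume $k\geq6$, that is, $\theta\leq\pi/6$. We write $d(u,v)$ for the shortest-path distance in $\YY{2k}$, and $(x_u,y_u)$ for the coordinates of a point $u$. ``Left of $pq$'' and ``right of $pq$'' refer to the line directed from $p$ to $q$. Triangles and sectors are closed.

As in \cite{lz}, ties are broken consistently. Precisely, we fix any total order $\prec$ on the unordered pairs of $\pset$ such that $|ab|<|uv|$ implies $ab\prec uv$, and ``shortest'' in both steps means first in this order. This includes breaking ties by vertex identifiers. All inductions are on $\prec$.

A sufficiently small counterclockwise rotation of $\pset$ does not change the graph. So we assume that no two points lie on a line parallel to a cone boundary. The construction then commutes with rotations by multiples of $\theta$ and with reflections in the coordinate axes.

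\paragraph*{Geometric Inequalities}
We use two elementary facts repeatedly.
\begin{itemize}
\item[(F1)] If the segments $aa'$ and $bb'$ meet at $m$, then $|ab|+|a'b'|\leq|aa'|+|bb'|$. Equality requires $m$ to lie on both segments $ab$ and $a'b'$.
\item[(F2)] If $0<|uw|\leq|uv|$ and $\angle wuv<\pi/3$, then $|wv|<|uv|$.
\end{itemize}
Given $p,q$ and a point $z$, let $S_p(z)$ be the sector with apex $p$ and radius $|pz|$ between the rays $pq$ and $pz$. Define $S_q(z)$ symmetrically.

\begin{lm}\label{lm:sector}
Suppose $0<\angle zpq<\pi/2$ and $|pz|\leq|pq|$. Every $u\in S_p(z)\setminus\{p,q,z\}$ is at most as far from the line $pq$ as $z$ is, and satisfies the following.
\begin{enumerate}
\item $|pu|+|uq|<|pz|+|zq|$.
\item If $\angle puq<\pi/2$, then $|uq|<|zq|$.
\item If $\angle pzq\geq\pi/2$, then $u$ lies in $\triangle pzq$.
\end{enumerate}
\end{lm}
\begin{proof}
Move $u$ to $z$, first radially away from $p$ and then along the arc. The distance to the line $pq$ never decreases. On the arc, $|pu|$ is constant and $|uq|$ strictly increases. On the radial part, $|pu|+|uq|$ does not decrease, and it strictly increases unless $u$ is on the segment $pq$. If $\angle puq<\pi/2$, then $|uq|$ itself strictly increases on the radial part. This gives the first two items. For the third, every point of the side $zq$ is at distance at least $|pz|$ from $p$.
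\end{proof}

\paragraph*{Curved Trapezoids}
The next definition is a thin version of the shape in \cite{lz}.

\begin{defi}[Clear Pair]
For distinct $p,q\in\pset$, let
\[
\Lambda(p,q)=\{u\in\pset\setminus\{p,q\}\mid pu\prec pq\text{ and }uq\prec pq\}.
\]
Let $T(p,q)$ be the set of points of $\Lambda(p,q)$ that lie on or left of $pq$, at distance at most $|pq|\sin\theta$ from that line. The ordered pair $(p,q)$ is \emph{clear} if $T(p,q)=\emptyset$.
\end{defi}

Thus $T(q,p)$ is the corresponding set on the right of $pq$. For $u\in\Lambda(p,q)$ the angles $\angle upq$ and $\angle uqp$ are acute, so $u$ projects to an interior point of the segment $pq$. Moreover,
\begin{equation}\label{eq:trap}
\angle puq\geq\frac{\pi-\theta}{2}\quad\text{and}\quad |pu|+|uq|\leq(1+\theta)|pq|\qquad\text{for all }u\in T(p,q).
\end{equation}
To see this for $u$ off the line $pq$, slide $u$ parallel to $pq$, away from the perpendicular bisector, until its distance from one endpoint is $|pq|$. The angle decreases and the sum increases. We end at an isosceles triangle with apex angle at most $\theta$, for which both bounds hold.

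The following lemma lets us pass emptiness from a pair to its two parts.

\begin{lm}\label{lm:nest}
Let $z\in\Lambda(p,q)$ lie on or right of $pq$. Every $u\in T(p,z)$ belongs to $\Lambda(p,q)$. Moreover, either $u\in T(p,q)$, or $u$ is strictly right of $pq$ and $u\in S_p(z)$. The same holds for $u\in T(z,q)$, with $S_q(z)$ in place of $S_p(z)$.
\end{lm}
\begin{proof}
By symmetry we only treat $u\in T(p,z)$. We have $pu\prec pz\prec pq$, so for the first assertion it suffices to show $|uq|<|pq|$. If $u$ is on the line $pq$, then it is between $p$ and $q$, and $u\in T(p,q)$.

Suppose $u$ is strictly left of $pq$. The segment $uz$ meets the line $pq$ at a point $m$. Either $m=z$, or $m$ is on or left of $pz$ and within distance $|pz|$ of $p$. In both cases $m$ is on the segment $pq$. By (F1), $|uq|+|zp|\leq|uz|+|qp|$. Equality would force $m=q$ to lie on the segment $zp$, which is impossible. As $|uz|\leq|pz|$, we get $|uq|<|pq|$. The projection of $u$ on $pz$ lies on or right of $pq$, so $u$ is within distance $|pz|\sin\theta$ of the line $pq$. Hence $u\in T(p,q)$.

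Suppose $u$ is strictly right of $pq$. Since $u$ is on or left of $pz$ and $|pu|\leq|pz|$, we have $u\in S_p(z)$. Let $u'$ be the point of the segment $pz$ with $|pu'|=|pu|$. Then $|uq|\leq|u'q|\leq|pq|$. The first inequality is strict unless $u=u'$, and the second is strict unless $u'=z$. Since $u\neq z$, we get $|uq|<|pq|$.
\end{proof}

\section{Clear Pairs Have Short Paths}\label{s:clear}

Define
\[
c=\frac85,\qquad \mu=\cos\frac\theta2+c\sin\frac\theta2,\qquad \lambda=\frac{1}{\cos\theta-c\sin\theta}.
\]
Since $\theta\leq\pi/6$, we have $1\leq\mu<1.381$ and $1\leq\lambda<\infty$. For two points $a,b$, let $\delta\in[0,\theta/2]$ be the angle between $\ov{ab}$ and the nearest cone boundary, and define the potential
\[
H(a,b)=|ab|(\cos\delta+c\sin\delta).
\]
It satisfies
\begin{equation}\label{eq:H}
H(a,b)\leq\mu|ab|\qquad\text{and}\qquad H(a,b)\leq|x_a-x_b|+c|y_a-y_b|.
\end{equation}
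The first bound is immediate. For the second, let $\chi\in[0,\pi/2]$ be the angle between $ab$ and the $x$-axis. If $\chi\leq\theta/2$, equality holds. Otherwise $\cos\chi+c\sin\chi\geq\min\{\mu,c\}=\mu$ by concavity.

Our goal in this section is to prove
\begin{equation}\label{eq:goal}
d(p,q)\leq\lambda H(p,q)\qquad\text{for every clear pair }(p,q).
\end{equation}
A clear pair is in \emph{normal position} if $p=(0,0)$ and $q=(\cos\varphi,\sin\varphi)$ with $0<\varphi\leq\theta/2$. Every clear pair can be put in this position by translating, scaling, rotating by a multiple of $\theta$, and, if necessary, reflecting in the $y$-axis while exchanging $p$ and $q$. In normal position $H(p,q)=x_q+cy_q$.

We first construct a monotone path whose edges can fail to be clear in only one way.

\begin{lm}\label{lm:chain}
Let $(p,q)$ be a clear pair in normal position, and let $w\in\Lambda(p,q)$ have $y_w<0$. Let $X$ be the set of points of $\pset\setminus\{q\}$ in $\triangle pqw$, and suppose that
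\[
x_a\leq x_w,\qquad y_a\leq0,\qquad |aw|<|aq|\qquad\text{for all }a\in X.
\]
Then there is a sequence $p=z_0,\ldots,z_n=w$ in $X$ with the following properties.
\begin{enumerate}
\item Each $|z_{i-1}z_i|$ is less than $1$, and $\sum_iH(z_{i-1},z_i)\leq x_w-cy_w$.
\item Every $u\in T(z_{i-1},z_i)$ is strictly right of $wq$ and satisfies
\[
|uw|<|wq|,\qquad |uq|<|wq|,\qquad y_u>y_w,\qquad |pu|\leq x_w-y_w.
\]
\end{enumerate}
\end{lm}
\begin{proof}
Walk from $p$ to $w$ along the part of the boundary of the convex hull of $X$ that faces $q$, and list all points of $X$ on the way. The set $X$ lies in the axis-parallel rectangle with upper left corner $p$ and lower right corner $w$. Hence $x$ never decreases and $y$ never increases along the walk. Since $|pw|<|pq|=1$, the first item follows from \eqref{eq:H}.

Let $a=z_{i-1}$, $b=z_i$ and $u\in T(a,b)$. Monotonicity and the hypothesis give
\begin{equation}\label{eq:mono}
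|ab|\leq|pb|\qquad\text{and}\qquad|ab|\leq|aw|<|aq|.
\end{equation}
Let $M$ be the intersection of the closed disks of radius $|ab|$ around $a$ and $b$. It is strictly convex and contains $a,b,u$, but not $q$. By monotonicity, it contains $p$ only if $p=a$, and it contains $w$ only if $w=b$.

The point $u$ is not in $\triangle pqw$. Otherwise it would be a point of $X$ on or left of $ab$, and thus a point of $X$ between $a$ and $b$. So $u$ is strictly left of $ab$. Let $o$ be its projection on $ab$. The vector $u-o$ has nonnegative coordinates and $ab$ is not horizontal, so $y_u\geq y_o>y_w$. Also $|pu|\leq|pa|+|aw|\leq x_w-y_w$.

Moving from $o$ to $u$, we never pass to the right of $pw$. So we leave the triangle at a point $m$ of a side $sq$ with $s\in\{p,w\}$, and $u$ is strictly beyond that side. Here $m\in M\setminus\{a,b\}$, so $m\neq s$. The line $sq$ meets $M$ in a segment that contains $m$, avoids $q$, and does not have $s$ in its relative interior. This segment is therefore contained in the side $sq$. Consequently both $ua$ and $ub$ meet the side $sq$, at points other than $q$.

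By (F1), $|us|+|aq|\leq|ua|+|sq|$, so $|us|<|sq|$ by \eqref{eq:mono}. Again by (F1),
\[
|uq|+|bp|<|ub|+|pq|\quad\text{if }s=p,\qquad\qquad |uq|+|aw|<|ua|+|wq|\quad\text{if }s=w.
\]
These are strict because the segment $uq$ meets the line $sq$ only at $q$. In both cases \eqref{eq:mono} gives $|uq|<|sq|$.

If $s=p$, then $u\in\Lambda(p,q)$ is left of $pq$, at distance at most $|ou|\leq\sin\theta$ from that line. This is impossible because $(p,q)$ is clear. So $s=w$, which proves the second item.
\end{proof}

The next lemma is the only place where the upper bound uses the definition of $\YY{2k}$.

\begin{lm}\label{lm:step}
Let $(p,q)$ be a clear pair in normal position, and assume \eqref{eq:goal} for all clear pairs that precede $pq$. Let $W=\{z\in\pset\cap C_0\mid pz\prec pq\}$. Then $W\subseteq\Lambda(p,q)$, all points of $W$ are strictly right of $pq$, and at least one of the following holds.
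\begin{enumerate}
\item[(i)] $d(p,q)\leq\lambda(1+\mu\varphi)$.
\item[(ii)] There is $z\in W$ such that $(p,z)$ and $(z,q)$ are both clear.
\end{enumerate}
If some point of $W$ has $x$-coordinate at most $x_q$, then (ii) holds with $x_z\leq x_q$.
\end{lm}
\begin{proof}
By (F2), $W\subseteq\Lambda(p,q)$. The points of $W$ are within distance $\sin\theta$ of the line $pq$, so by clearness they are strictly right of it. Conversely, a point of $\Lambda(p,q)\setminus W$ on or right of $pq$ lies below the $x$-axis. We distinguish three cases.

\medskip\noindent\emph{Case 1: $W=\emptyset$.}
Then $\ov{pq}$ is a Yao edge. Let $\ov{wq}$ be the edge that the reverse Yao step keeps in the cone $q-C_0$. If $w=p$, then (i) holds. Otherwise $wq\prec pq$, and (F2) gives $w\in\Lambda(p,q)$. As $w$ is within distance $\sin\theta$ of the line $pq$, it is strictly right of that line, and so $y_w<0$. Write $q-w=t(\cos\psi,\sin\psi)$, where $\varphi<\psi<\theta$. Let $X$ be as in Lemma~\ref{lm:chain}. All points of $X\setminus\{p\}$ are in $\Lambda(p,q)$, and hence lie below the $x$-axis.

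We claim that $|aq|\geq t$ for all $a\in X$. Suppose not, and let $a\in X$ be nearest to $q$. Since $q\in a+C_0$, there is a Yao edge $\ov{aa'}$ in this cone with $|aa'|\leq|aq|$. We have $a'\neq q$, since otherwise $\ov{wq}$ would have been discarded. By (F2), $|a'q|<|aq|$, so $a'$ is outside $\triangle pqw$. Moving in a direction of $C_0$ cannot take us to the right of $pw$. So $aa'$ leaves the triangle at a point $m$ of a side $sq$ with $s\in\{p,w\}$, and $a'$ is strictly beyond this side. Then
\[
a'-s=(m-s)+(a'-m)\in C_0.
\]
By (F1), $|sa'|+|qa|\leq|sq|+|a'a|$. Equality would force $m=s$ to lie on the segment $qa$, which is impossible as $|aq|<t\leq|sq|$. Hence $|sa'|<|sq|$. This contradicts the fact that $\ov{sq}$ is a Yao edge, and proves the claim.

For $a\in X$, the polar angle of $q-a$ is in $[\varphi,\psi]$. The claim therefore gives $x_q-x_a\geq t\cos\psi$, that is, $x_a\leq x_w$. Together with (F2) it also gives $|aw|<|aq|$. So Lemma~\ref{lm:chain} applies. A point $u$ as in its second item would have $u-w$ of polar angle in $(0,\psi)$ and $|uw|<|wq|$, although $\ov{wq}$ is a Yao edge. Thus all pairs $(z_{i-1},z_i)$ are clear, and by the induction hypothesis
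\[
d(p,q)\leq\lambda(x_w-cy_w)+t=\lambda(x_q-cy_q)-\lambda t(\cos\psi-c\sin\psi)+t\leq\lambda .
\]
So (i) holds.

\medskip\noindent\emph{Case 2: some $z\in W$ has $\angle pzq\geq\pi/2$.}
This includes the case that some $z\in W$ has $x_z\leq x_q$, because such a point lies in the right triangle with vertices $p$, $(x_q,0)$, $q$. In that event we consider only points with $x_z\leq x_q$. Among the points under consideration, choose $z$ nearest to the line $pq$. Then $\triangle pzq$ contains no point of $\pset$ besides its vertices, since such a point would be a better choice. By Lemma~\ref{lm:nest} and the third item of Lemma~\ref{lm:sector}, both $(p,z)$ and $(z,q)$ are clear. So (ii) holds.

\medskip\noindent\emph{Case 3: $W\neq\emptyset$, and $\angle pzq<\pi/2$ for all $z\in W$.}
Let $e=(1,0)$. Since $W\subset S_p(e)$, Lemma~\ref{lm:sector} gives $|zq|<|eq|\leq\varphi$ for $z\in W$. Choose $w\in\Lambda(p,q)$ with $wq$ first in the order $\prec$. Then $|wq|<|eq|\leq\varphi<\sin\theta$, so $w$ is strictly right of $pq$. By Lemma~\ref{lm:nest} and the choice of $w$, the pair $(w,q)$ is clear.

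Suppose $w\in W$. By Lemma~\ref{lm:nest}, any $u\in T(p,w)$ lies in $\Lambda(p,q)\cap S_p(w)$, and hence in $W$. Lemma~\ref{lm:sector} then gives $|uq|<|wq|$, a contradiction. So $(p,w)$ is clear too, and (ii) holds.

Now suppose $w\notin W$, so that $y_w<0$. The point $w$ is inside the circle around $q$ through $e$, whose tangent at $e$ has slope $\tan\frac\varphi2$. Therefore $-y_w<(1-x_w)\tan\frac\varphi2$. Since $c\tan\frac\varphi2<1$, we obtain
\begin{equation}\label{eq:w}
x_w-y_w\leq x_w-cy_w<1,\qquad\text{and also}\qquad -y_w<\varphi-\sin\varphi<y_q.
\end{equation}
We check the three hypotheses of Lemma~\ref{lm:chain} for $a\in X$. They hold for $a=p$, so assume $a\neq p$; then $a\in\Lambda(p,q)$ and $|aq|\geq|wq|$.
\begin{itemize}
\item[-] If $a\in W$, move it radially away from $p$ until it reaches the side $wq$. Since $\angle paq<\pi/2$, its distance to $q$ increases, so $|aq|<|wq|$. Hence $a\notin W$, and $y_a<0$.
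\item[-] If $x_a>x_w$, then $x_w<x_a\leq x_q$ and $y_w\leq y_a<y_q$, so again $|aq|<|wq|$. Hence $x_a\leq x_w$.
\item[-] The point $a$ lies in the triangle formed by $p$, $w$ and the intersection of $wq$ with the $x$-axis. By \eqref{eq:w}, all three vertices are nearer to $w$ than to $q$. Hence $|aw|<|aq|$.
\end{itemize}
A point $u$ as in the second item of Lemma~\ref{lm:chain} would satisfy $|pu|<1$ and $|uq|<|wq|$, contrary to the choice of $w$. So all pairs $(z_{i-1},z_i)$ are clear. By the induction hypothesis, \eqref{eq:H} and \eqref{eq:w},
\[
d(p,q)\leq\lambda(x_w-cy_w)+\lambda\mu|wq|\leq\lambda(1+\mu\varphi).\qedhere
\]
\end{proof}

\begin{lm}\label{lm:clear}
Every clear pair $(p,q)$ satisfies $d(p,q)\leq\lambda H(p,q)\leq\lambda\mu|pq|$.
\end{lm}
\begin{proof}
We use induction. Put $(p,q)$ in normal position and let $W$ be as in Lemma~\ref{lm:step}. If some point of $W$ has $x$-coordinate at most $x_q$, that lemma gives $z$ with $0<x_z\leq x_q$ and $0<y_z<y_q$ such that $(p,z)$ and $(z,q)$ are clear. By \eqref{eq:H}, $H(p,z)+H(z,q)\leq x_q+cy_q=H(p,q)$, and we are done.

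Otherwise every point of $W$ is at distance more than $x_q=\cos\varphi$ from $p$. Let $q_0=q$ and apply Lemma~\ref{lm:step}, after scaling, to $(p,q_0),(p,q_1),\ldots$ in turn. Whenever (ii) holds for $(p,q_i)$, let $q_{i+1}$ be the point it provides. Since $pq_{i+1}\prec pq_i$, we reach a pair $(p,q_n)$ for which (i) holds. The points $q_1,\ldots,q_n$ lie in $W$, and the polar coordinates $(r_i,\varphi_i)$ of $q_i$ satisfy
\[
1=r_0\geq\cdots\geq r_n\geq\cos\varphi,\qquad \varphi=\varphi_0>\cdots>\varphi_n>0.
\]
Each pair $(q_{i+1},q_i)$ is clear, precedes $pq$, and has length at most $(r_i-r_{i+1})+(\varphi_i-\varphi_{i+1})$. Using $\mu\geq1$, we obtain
\begin{align*}
d(p,q)&\leq\lambda r_n(1+\mu\varphi_n)+\lambda\mu\bigl((1-r_n)+(\varphi-\varphi_n)\bigr)\\
&\leq\lambda\bigl(r_n+\mu(1-r_n)+\mu\varphi\bigr)
\leq\lambda\bigl(\cos\varphi+\mu(1-\cos\varphi+\varphi)\bigr).
\end{align*}
The ratio $(1-\cos\varphi+\varphi)/\sin\varphi=\tan\frac\varphi2+\varphi/\sin\varphi$ is increasing, and it is less than $1.144$ at $\varphi=\pi/12$. Since $1.381\cdot1.144<c$, we conclude that $d(p,q)\leq\lambda(\cos\varphi+c\sin\varphi)=\lambda H(p,q)$.
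\end{proof}

\section{Yao-Yao Graphs $\YY{2k}$ are $(\sqrt2+O(k^{-1}))$-Spanners}\label{s:main}

For a pair that is not clear, let
\[
\alpha(p,q)=\max\{\angle puq\mid u\in T(p,q)\}.
\]
This angle measures how far the points of $T(p,q)$ reach toward the segment. Put $g_0=\frac\pi4+\theta$, and define
\[
g(\alpha)=\theta+\min\Bigl\{\alpha-\frac\pi2,\ 2\Bigl(\alpha-\frac\pi2\Bigr)\Bigr\},\qquad
F(g)=\frac{\cos(g_0-g)}{\cos g_0}.
\]
The function $g$ is increasing and maps $[\frac{\pi-\theta}2,\frac{3\pi}4]$ onto $[0,g_0]$. In particular $g(\alpha(p,q))\geq0$ by \eqref{eq:trap}. The function $F$ is increasing on $[0,g_0]$, and $F\geq1$ on $[0,2g_0]$.

\begin{lm}\label{lm:angle}
Let $\frac{\pi-\theta}2\leq\alpha\leq\frac{3\pi}4$. If $\angle puq\leq\alpha$ for all $u\in T(p,q)$, then
\[
d(p,q)\leq\lambda\mu(1+\theta)\,F(g(\alpha))\,|pq|.
\]
\end{lm}
\begin{proof}
We use induction. If $(p,q)$ or $(q,p)$ is clear, Lemma~\ref{lm:clear} suffices. Otherwise, by decreasing $\alpha$ and possibly exchanging $p$ and $q$, we may assume $\alpha=\alpha(p,q)\leq\alpha(q,p)$. Write $g=g(\alpha)$. As $\alpha<\pi$, no point of $\pset$ lies between $p$ and $q$.

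Choose $z\in T(q,p)$ as follows. If $\alpha(q,p)\geq\pi/2$, let $z$ maximize $\angle pzq$. Otherwise let $z$ minimize $|pz|+|zq|$. By Lemma~\ref{lm:sector}, any other point of $\Lambda(p,q)$ in $S_p(z)\cup S_q(z)$ would lie in $T(q,p)$ and be a better choice. Lemma~\ref{lm:nest} therefore gives
\[
T(p,z)\cup T(z,q)\subseteq T(p,q).
\]
Let $\omega=\angle zpq$ and $\omega'=\angle zqp$. We claim that
\begin{equation}\label{eq:drop}
g(\angle puz)\leq g-\omega\qquad\text{for all }u\in T(p,z).
\end{equation}
\begin{itemize}
\item[-] Suppose $\alpha\geq\pi/2$. Let $O$ be the circle through $p$ and $q$ whose arc on the left of $pq$ sees $pq$ under the angle $\alpha$. Then $u$ is on or outside $O$. Since $\angle pzq\geq\alpha\geq\pi-\alpha$, the point $z$ is on or inside $O$. Let the ray $pz$ meet $O$ again at $z^*$. The arc of $O$ on the left of $pz^*$ sees $pz^*$ under the angle $\angle pqz^*=\alpha-\omega$. Hence $\angle puz\leq\angle puz^*\leq\alpha-\omega$. This gives \eqref{eq:drop}, because the function $g$ has slope at least $1$.
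\item[-] Suppose $\alpha<\pi/2$. Let $q'$ be the point of the segment $pq$ with $|pq'|=|pz|$. The point $u$ lies in the disk of radius $|pz|$ around $p$, on the same side of the chord $zq'$ as $p$. So $\angle zuq'\geq\omega/2$ by the inscribed angle theorem. The segment $uz$ meets the segment $pq'$, and thus $\angle puz=\angle puq'-\angle zuq'\leq\alpha-\omega/2$. This gives \eqref{eq:drop}, because the function $g$ has slope $2$ below $\pi/2$.
\end{itemize}
By \eqref{eq:drop}, the pair $(p,z)$ is clear if $\omega>g$. Lemma~\ref{lm:clear} and the induction hypothesis now give $d(p,z)\leq\lambda\mu\,G(\omega)|pz|$, where
\[
G(\omega)=\begin{cases}(1+\theta)F(g-\omega)&\text{if }\omega\leq g,\\ 1&\text{if }\omega>g.\end{cases}
\]
Symmetrically, $d(z,q)\leq\lambda\mu\,G(\omega')|zq|$. If both $\omega$ and $\omega'$ exceed $g$, the lemma follows from \eqref{eq:trap}. So by symmetry we may assume $\omega\leq g$.

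We next show that $G(\omega')\leq(1+\theta)F(g+\omega')$. If $\omega'\leq g$, this follows from $|g_0-g-\omega'|\leq g_0-g+\omega'\leq g_0$. If $\omega'>g$, it suffices to check $g+\omega'\leq2g_0$. When $\alpha\geq\pi/2$ we have $\omega'\leq\pi-\alpha$, and when $\alpha<\pi/2$ we have $g<\theta$ and $\omega'<\pi/2$. Either way $g+\omega'\leq\pi/2+\theta\leq2g_0$.

Finally, project the vector identity $\ov{pq}=\ov{pz}+\ov{zq}$ on the direction obtained by turning $\ov{pq}$ counterclockwise through $g_0-g$. This gives
\[
F(g-\omega)|pz|+F(g+\omega')|zq|=F(g)|pq|,
\]
and the lemma follows by adding the bounds on $d(p,z)$ and $d(z,q)$.
\end{proof}

We can now treat arbitrary pairs.

\begin{thmup}
For every integer $k\geq6$, $\YY{2k}$ is a $t_k$-spanner, where
\[
t_k=\frac{\lambda\mu(1+\theta)}{(1-\theta)\cos g_0}=\sqrt2+O(k^{-1}).
\]
\end{thmup}
\begin{proof}
We prove $d(p,q)\leq t_k|pq|$ by induction. The cones play no further role, so we choose coordinates with $p=(0,0)$ and $q=(1,0)$. Let
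\[
Z=\{q\}\cup\{z\in T(p,q)\cup T(q,p)\mid\angle zpq\leq\pi/4\},
\]
and choose $z\in Z$ with $pz$ first in the order $\prec$. Put $\psi=\angle zpq$. The two sides of $pq$ are symmetric, so assume that $z$ is on or right of $pq$.

Let $u\in T(p,z)$. Then $pu\prec pz$, so $u\notin Z$. We have $u\in T(p,q)$. This is trivial if $z=q$, and otherwise the other alternative of Lemma~\ref{lm:nest} would put $u$ in $Z$. It follows that $\angle upq>\pi/4$, and hence $\angle puz<3\pi/4-\psi$. Since $g(3\pi/4-\psi)=g_0-\psi$, Lemma~\ref{lm:angle} gives
\begin{equation}\label{eq:first}
d(p,z)\leq\lambda\mu(1+\theta)\frac{|pz|\cos\psi}{\cos g_0}=t_k(1-\theta)x_z .
\end{equation}
If $z=q$ we are done. Otherwise we claim that
\begin{equation}\label{eq:progress}
|zq|+(1-\theta)x_z\leq1.
\end{equation}
Let $s=\sin\theta\leq1/2$. The left-hand side is a convex function of $z$, and $z$ lies in the convex set given by $|y|\leq\min\{x,s\}$ and $x^2+y^2\leq1$. So it suffices to check the extreme points of this set. At the origin equality holds. On the circular arc, $|zq|\leq\theta$ and $x_z\leq1$. At $(s,\pm s)$,
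\[
|zq|=\sqrt{(1-s)^2+s^2}\leq1-s+s^2\leq1-(1-\theta)s.
\]
This proves \eqref{eq:progress}. Since $zq\prec pq$, the induction hypothesis gives $d(z,q)\leq t_k|zq|$. Adding this to \eqref{eq:first} and using \eqref{eq:progress} yields $d(p,q)\leq t_k$.
\end{proof}

\section{The Constant $\sqrt2$ is Optimal}\label{s:lower}

We use the following form of Kronecker's theorem \cite[Theorem 444]{hw}. Let $\tau_0,\ldots,\tau_{n-1}$ be real numbers that are linearly independent over $\mathbb{Q}$, and let $I_0,\ldots,I_{n-1}$ be nonempty open intervals. Then there are arbitrarily large real numbers $D$ for which one can find integers $j_l$ with $j_l-D\tau_l\in I_l$ for all $l$.

Let $k\geq2$ and fix a small angle $\gamma\in(0,\theta/2)$. We choose coordinates in which the cone boundaries have polar angles $\varphi_l=\gamma+l\theta$, and we write $K_l$ for the cone with angles in $[\varphi_l,\varphi_{l+1})$. Let $n$ be the largest index with $\varphi_n<\pi/2$. Then $K_n$ contains the upward vertical direction.

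As meromorphic functions of $\gamma$, the functions $\tan\varphi_0,\ldots,\tan\varphi_{n-1}$ have disjoint sets of poles. So each nontrivial rational combination of them has only countably many zeros. We may therefore choose $\gamma$ arbitrarily small so that these $n$ numbers are linearly independent over $\mathbb{Q}$.

Let $\delta>0$ be sufficiently small in terms of $k$ and $\gamma$. Define
\[
v_l=\delta^{\,n-l}\Bigl(\cos\bigl(\varphi_l+\tfrac\theta2\bigr),\ \sin\bigl(\varphi_l+\tfrac\theta2\bigr)\Bigr)\quad(0\leq l<n),\qquad v_n=(0,1).
\]
Then $v_l\in K_l$, and any two of these vectors have a positive inner product. For $l<n$, let
\[
h_l(x,y)=y\cos\varphi_l-x\sin\varphi_l
\]
be the signed height above the lower boundary of $K_l$, and put $\eta_l=h_l(v_l)=|v_l|\sin\frac\theta2$. Note that $h_l(v_j)\geq|v_j|\sin\frac\theta2$ for $l\leq j\leq n$. By Kronecker's theorem, there are an arbitrarily large $D$ and positive integers $j_l$ such that
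\begin{equation}\label{eq:kron}
\tfrac13\eta_l<h_l(D,j_l)<\tfrac23\eta_l\qquad(0\leq l<n).
\end{equation}
Take an integer $N$ larger than $10D$ and than every $2j_l$. Our point set is $\pset=\Lw\cup\Rw$, with the two \emph{walls}
\[
\Lw=\Bigl\{iv_n+\sum_{l<n}b_lv_l\ \Bigm|\ i\in\mathbb{Z},\ |i|\leq N,\ b_l\in\{0,1\}\Bigr\},\qquad \Rw=\Lw+(D,0).
\]
A point is \emph{central} if $|i|\leq N/2$. We order each wall lexicographically by the digit strings $(i,b_{n-1},\ldots,b_0)$, where $i$ is the digit in position $n$. If two points of a wall first differ in position $j$, then the later one minus the earlier one is a positive integer multiple of $v_j$, plus an error of length $O(\delta|v_j|)$. Implied constants depend only on $k$.

\begin{lm}\label{lm:kill}
If $\YY{2k}(\pset)$ has an edge, in either direction, between central points $a\in\Lw$ and $a'\in\Rw$, then $y_{a'}-y_a<(x_{a'}-x_a)\tan\gamma$.
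\end{lm}
\begin{proof}
The cones $K_0,\ldots,K_n$ cover all angles in $[\gamma,\pi/2)$. Also, $\pset$ has a center of symmetry that exchanges the walls and preserves centrality, and we shall not use tie-breaking. So it suffices to show that no edge directed from a central point $a\in\Lw$ to a point of $\Rw\cap(a+K_l)$ survives, for $0\leq l\leq n$.

Let $a$ have digits $(i,b_{n-1},\ldots,b_0)$. If $l=n$ or $b_l=0$, then $a+v_l$ is a point of $\Lw$ in $a+K_l$, and it is nearer to $a$ than all of $\Rw$. So assume $l<n$ and $b_l=1$. Let $z\in\Rw$ be the point with digits
\[
(i+j_l,\ b_{n-1},\ldots,b_{l+1},\ 1,\ 0,\ldots,0).
\]
Then $z-a=(D,j_l)-\sum_{j<l}b_jv_j$, and \eqref{eq:kron} gives $0<h_l(z-a)<\frac34\eta_l$. As $D$ is large, the polar angle of $z-a$ is in $(\varphi_l,\varphi_l+\theta/2)$. We check that $z$ is the unique nearest point of $\Rw$ in $a+K_l$.
\begin{itemize}
\item[-] If $z'\in\Rw$ precedes $z$, they first differ in a position $j\geq l$. Then $h_l(z-z')\geq(1-O(\delta))\eta_l$, so $h_l(z'-a)<0$ and $z'\notin a+K_l$.
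\item[-] If $z'\in\Rw$ follows $z$, the direction of $z'-z$ is within $O(\delta)$ of that of some $v_j$. Both $v_j$ and $z-a$ have polar angles in $[\gamma,\pi/2]$. So $z'-z$ makes an acute angle with $z-a$, and $|az'|>|az|$.
\end{itemize}
Hence the only edge that we need to exclude is $\ov{az}$.

Consider $w=z-v_l\in\Rw$. Every point of $\pset$ within distance $|v_l|$ of $w$ has the form $w+\sum_{j\in J}v_j$ with $J\subseteq\{0,\ldots,l\}$. If $l\notin J$ and $J\neq\emptyset$, the sum has polar angle in $(0,\varphi_l)$ and is not in $K_l$. If $l\in J$ and $J\neq\{l\}$, the sum is longer than $v_l$. Therefore $\ov{wz}$ is a Yao edge. It enters $z$ in the same cone as $\ov{az}$ and is shorter, so $\ov{az}\notin\YY{2k}$.
\end{proof}

\begin{thmlow}
For every integer $k\geq2$ and every $\varepsilon>0$, there is a point set on which $\YY{2k}$ has stretch factor greater than $\sqrt2-\varepsilon$.
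\end{thmlow}
\begin{proof}
Let $p=(0,0)\in\Lw$ and $q=(D,\lceil D\rceil)\in\Rw$, and consider a path from $p$ to $q$ of length at most $2D$. All its vertices are central. It changes walls an odd number of times, and each change costs at least $D-1$, so it changes exactly once. Let it do so from $a\in\Lw$ to $a'\in\Rw$. By Lemma~\ref{lm:kill}, its length is at least
\[
y_a+(x_{a'}-x_a)+(y_q-y_{a'})\geq D+(D-1)(1-\tan\gamma).
\]
Paths longer than $2D$ satisfy this bound too. Since $|pq|\leq\sqrt2(D+1)$, the resulting lower bound on $d(p,q)/|pq|$ tends to $(2-\tan\gamma)/\sqrt2$ as $D\to\infty$. It remains to take $\gamma$ small.
\end{proof}

\section{Conclusion and Future Work}\label{s:con}

For every $k\geq6$, the worst-case stretch factor of $\YY{2k}$ lies between $\sqrt2$ and $\sqrt2+O(k^{-1})$. Unlike Yao graphs, Yao-Yao graphs therefore do not become $(1+\varepsilon)$-spanners when more cones are used. Two questions remain.
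\begin{itemize}
\item Are $\YY{8}$ and $\YY{10}$ spanners? We expect so, but no choice of $c$ extends Section~\ref{s:clear} to them. Case~1 of Lemma~\ref{lm:step} needs $c<\cot\theta$, while \eqref{eq:H} needs a vertical unit segment to have potential at most $c$. For both $k=4$ and $k=5$, the latter condition is exactly $c\geq\cot\theta$.
\item How fast does the worst-case stretch factor converge to $\sqrt2$? We do not know whether the error term $O(k^{-1})$ is tight, and our bounds for small $k$ are probably far from the truth.
\end{itemize}

\end{document}
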